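# A one-pass proof that five weights suffice for Borel graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Dai proved that every locally finite Borel graph without isolated edges has a Borel edge weighting from $\{1,\dots,5\}$ in which adjacent vertices have different sums. We give a one-page proof. It is a single greedy pass in an arbitrary order, with one invariant, and it sets the weight of each edge once. We also give a short proof of their bound of four for regular graphs.

## 1. Introduction

For an edge weighting $w$ of a locally finite simple graph $G=(X,E)$, let $s(x)$ be the sum of the weights of the edges at $x$. The weighting is *vertex-coloring* if $s(x)\ne s(y)$ for every edge $xy$. An *isolated edge* is a component with exactly two vertices. The graph is *Borel* if $X$ is a standard Borel space and $E\subseteq X^2$ is Borel.

**Known results.** Karoński, Łuczak and Thomason [6] conjectured that every finite graph without isolated edges has a vertex-coloring weighting from $\{1,2,3\}$. Building on an idea of Kalkowski [4], Kalkowski, Karoński and Pfender [5] proved that five weights suffice. Przybyło [11] obtained four for regular graphs. Keusch obtained four in general [9] and then proved the conjecture [10], and Stawiski [12] extended it to locally finite graphs. These last three proofs use maximum cuts, flows or compactness, and do not give Borel weightings.

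The best known general bounds for Borel graphs are due to Chen and Dai [3, Theorems 1.3 and 1.4].

**Theorem 1.** *Every locally finite Borel graph without isolated edges has a Borel vertex-coloring weighting $w:E\to\{1,2,3,4,5\}$.*

**Theorem 2.** *If the graph is also regular, the weights $1,2,3,4$ suffice.*

**What is new.** We give simpler proofs of both theorems. The bounds are unchanged.

The algorithm of [5] needs a special vertex order. Every vertex but the last must have a later neighbor, because it adjusts its parity on an edge to such a neighbor. Chen and Dai, whose proof of Theorem 1 is the only previous one I know, build a Borel substitute for this order. They choose a maximal set of roots of degree at least two and pairwise distance at least three, split the graph into four distance layers, and define a parent function. They then run a six-clause induction through two of the layers and finish with a separate pass over the roots.

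We show that **no special order is needed**. When a vertex is treated, parity produces at most one defect. This defect can be left at the vertex itself *or at any one of its earlier neighbors*. We leave it at a vertex that still has an untreated neighbor, and it is absorbed later. If there is no such vertex, then all the sums involved are about to become final, and a choice of signs separates them.

This removes the independent set, the layers, the parent function and all conditions on the weights of forward edges. We keep from [4, 5] the idea of confining each sum to a pair of values, and the particular pairs used. The only outside result we need is the Lusin–Novikov theorem.

## 2. Preliminaries

**An order.** By the Lusin–Novikov theorem [7, Theorem 18.10], a Borel relation with countable sections is a countable union of graphs of Borel partial functions. Hence quantifying or summing over neighbors in a locally finite Borel graph preserves Borelness.

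Fix any Borel map $c:X\to\mathbb N$ that gives different values to vertices at distance $1$ or $2$. Its existence is standard [8, Proposition 4.5]: enumerate a countable algebra of Borel sets that separates points as $U_0,U_1,\dots$, and let $c(x)$ be the least $n$ such that $U_n$ meets the ball of radius $2$ about $x$ exactly in $\{x\}$.

Say that $y$ is *earlier* than $x$, and $x$ is *later* than $y$, if $c(y)<c(x)$. A *pass* consists of stages $n=0,1,2,\dots$. At stage $n$ we treat simultaneously the vertices $x$ with $c(x)=n$. Their closed neighborhoods are pairwise disjoint.

**A choice of signs.** Statements like the next lemma are used for the last vertex in [5] and in [10, Section 3]. The proof below is an instance of the polynomial method [1], applied to edge weightings as in [2].

**Lemma 3.** *Let $d\neq1$ and $a_1,\dots,a_d\in\mathbb Z$. There are $\varepsilon_1,\dots,\varepsilon_d\in\{-1,1\}$ such that $\sum_{k\ne i}\varepsilon_k\ne a_i$ for every $i$.*

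*Proof.* The case $d=0$ is vacuous, so let $d\ge2$. Put $Q=\prod_{i}\bigl(\sum_{k\ne i}\varepsilon_k-a_i\bigr)$ and average $\varepsilon_1\cdots\varepsilon_d\,Q$ over all choices of signs. A monomial of $Q$ that omits a variable contributes $0$. Since $\deg Q\le d$, the average is the coefficient of $\varepsilon_1\cdots\varepsilon_d$ in $Q$. This is the number of permutations of $\{1,\dots,d\}$ without fixed points, which is positive. So $Q\neq0$ for some choice of signs. ∎

## 3. Proof of Theorem 1

Let $H=\{h\in\mathbb Z: h\equiv0\text{ or }1 \pmod 4\}$. The pairs $\{h-1,h+1\}$ with $h\in H$ partition $\mathbb Z$:
$$\dots,\ \{3,5\},\ \{4,6\},\ \{7,9\},\ \{8,10\},\ \dots$$

Start with weight $3$ on every edge and make one pass, writing $s$ for the current sums. When we treat $x$, we reset only the edges from $x$ to its earlier neighbors. This involves only the sums on the set $S(x)$ consisting of $x$ and its earlier neighbors. These sets are disjoint within a stage, so simultaneous treatments do not interfere.

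Call $x$ *terminal* if no vertex of $S(x)$ has a neighbor later than $x$. Each nonterminal vertex $x$ will receive, when treated, a permanent *center* $h(x)\in H$ different from the centers of its earlier neighbors. After each stage, every vertex $y$ that has a center will satisfy
$$|s(y)-h(y)|\le 1,\quad\text{with equality if all neighbors of $y$ have been treated.}\tag{$*$}$$

**Treating a vertex $x$.** Let $y_1,\dots,y_d$ be its earlier neighbors, where possibly $d=0$. Each has the later neighbor $x$, so it is nonterminal and has a center. For any $\varepsilon_1,\dots,\varepsilon_d\in\{-1,0,1\}$, we may replace the weight $3$ on $xy_i$ by
$$3+\bigl(h(y_i)-s(y_i)\bigr)+\varepsilon_i ,$$
which lies in $\{1,\dots,5\}$ by $(*)$. The new sums are
$$s(y_i)=h(y_i)+\varepsilon_i,\qquad s(x)=m+\varepsilon_1+\dots+\varepsilon_d,$$
where the integer $m$ does not depend on the $\varepsilon_i$. We choose the $\varepsilon_i$ as follows.

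*Case 1: $x$ is not terminal.* One of the $2d+1$ integers $m-d,\dots,m+d$ lies outside the $d$ pairs $\{h(y_i)-1,h(y_i)+1\}$. Let $h(x)\in H$ be the center of the pair containing it. Then $h(x)$ differs from every $h(y_i)$, and $|h(x)-m|\le d+1$.

Put $y_0=x$, and pick $j\in\{0,\dots,d\}$ such that $y_j$ has a neighbor later than $x$. An integer of absolute value at most $d+1$ is a sum of either $d$ or $d+1$ terms $\pm1$, according to its parity. So we can write
$$h(x)-m=-\varepsilon_0+\varepsilon_1+\dots+\varepsilon_d$$
with $\varepsilon_j\in\{-1,0,1\}$ and $\varepsilon_i=\pm1$ for $i\ne j$. Now $s(y_i)=h(y_i)+\varepsilon_i$ for all $i$, including $i=0$. Since $y_j$ still has an untreated neighbor, $(*)$ holds on $S(x)$.

*Case 2: $x$ is terminal.* Choose all $\varepsilon_i=\pm1$ so that $s(x)\ne s(y_i)$ for every $i$. If $d\ne1$, this is possible by Lemma 3 with $a_i=h(y_i)-m$. If $d=1$, then $x$ is a leaf. Since $xy_1$ is not an isolated edge, either sign gives $s(x)<s(y_1)$. Thus $(*)$ holds for $y_1,\dots,y_d$. As $x$ is terminal, the sums on $S(x)$ never change again.

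A previously treated vertex outside the sets $S(x)$ of this stage keeps its sum and has no newly treated neighbor. So $(*)$ holds after every stage.

**The weighting is vertex-coloring.** Each edge gets its final weight when its later endpoint is treated. By local finiteness and $(*)$, each nonterminal vertex $y$ ends with $s(y)=h(y)\pm1$. Consider an edge $xy$ with $y$ earlier than $x$. If $x$ is terminal, then $s(x)\ne s(y)$ by Case 2. Otherwise $h(x)\ne h(y)$, so $s(x)$ and $s(y)$ lie in disjoint pairs.

**The weighting is Borel.** List $y_1,\dots,y_d$ in increasing order of $c$. The treatment of $x$ depends only on a finite tuple of integers: the current sums on $S(x)$, the centers $h(y_i)$, and a record of which vertices of $S(x)$ have a neighbor later than $x$. Always make the lexicographically least permitted choice. By induction, this tuple is a Borel function of $x$, and the weights and centers are Borel after each stage. The final weight of $xy$ is its weight after stage $\max\{c(x),c(y)\}$, so $w$ is Borel. ∎

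## 4. Proof of Theorem 2

This section is independent of Section 3. We use the switches and the final correction of Przybyło [11], as Chen and Dai do. Here too an arbitrary order works, so the distance layers and the designated forward edges in [3] can be dropped.

Let $G$ be $\Delta$-regular. We may assume $\Delta\ge2$. Let $I$ be a Borel maximal independent set, chosen greedily along $c$, and put $R=X\setminus I$. For $y\in R$, let $e_y$ be the edge from $y$ to its earliest neighbor in $I$, and let $f(y)$ be the number of later neighbors of $y$ in $R$. Start with weight $2$ on the edges inside $R$ and weight $3$ on all other edges.

**First pass, over $R$.** Let $x\in R$ have earlier neighbors $y_1,\dots,y_d$ in $R$. A *switch* at $y_i$ changes $\bigl(w(xy_i),w(e_{y_i})\bigr)$ by whichever of the moves
$$(2,3)\mapsto(1,4),\qquad (2,4)\mapsto(3,3)$$
applies. It changes $s(x)$ by $\pm1$ and preserves every other sum in $R$. Subsets of these $d$ switches therefore give $d+1$ consecutive values of $s(x)$. Realize the least of these values that differs from $s(y_1),\dots,s(y_d)$. Simultaneous treatments use different edges and do not consult the sums in $I$, so they do not interfere.

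From now on $s(x)$ is fixed, so adjacent vertices of $R$ end with different sums. Just after $x$ is treated, all its edges have weight at most $3$, and those to its later neighbors in $R$ have weight $2$. Hence
$$s(x)\le3\Delta-f(x).\tag{1}$$

We claim that $s(x)<3\Delta$ if $x$ has a neighbor in $R$. Otherwise $f(x)=0$, $d\ge1$, and every edge $xy_i$ was switched to $3$. Each $e_{y_i}$ then had weight $4$ beforehand, so another later neighbor of $y_i$ in $R$ had already switched it. Thus $f(y_i)\ge2$, and (1) gives $s(y_i)\le3\Delta-2$ for all $i$. Omitting one switch would have given the smaller permitted value $3\Delta-1$, a contradiction.

After this pass, every edge meeting $I$ has weight $3$ or $4$, so all sums in $I$ are at least $3\Delta$. Any remaining conflict therefore involves a vertex of
$$R_0=\{x\in R:\text{ all neighbors of $x$ lie in } I\}.$$
The edges meeting $R_0$ still have weight $3$. So
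$$3\Delta\le s(v)<4\Delta\quad\text{for every $v\in I$ with a neighbor in $R_0$.}\tag{2}$$

**Second pass, over $R_0$.** If $x\in R_0$ has a neighbor $v$ with $s(v)>3\Delta$, lower one such edge $xv$ to $2$. Otherwise raise all edges at $x$ to $4$. Both operations preserve (2), since $3\Delta+1<4\Delta$, and neither changes any other sum in $R$. They leave $s(x)\in\{3\Delta-1,4\Delta\}$, which by (2) differs from the sums of the neighbors of $x$. So the final weighting is vertex-coloring.

Making least choices as before, every stage is Borel. Each edge changes only finitely often, so the result of each pass is a pointwise limit of Borel maps and is Borel. ∎
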